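\documentclass[10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\pr{\mathbb P}
\newcommand\cT{\mathcal T}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\mult}{mult}

\title{Tropical secant planes of monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The secant planes of a projective monomial curve sweep out a fivefold,
whose tropicalization is encoded by a weighted three-dimensional
complex. We construct this complex, with all its multiplicities, for
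every monomial curve. This extends the theorem of Cueto and Lin from
secant lines to secant planes. Besides cones indexed by arithmetic
progressions, there are cones indexed by ternary linear recurrences
with four or more zeros, and we give a closed formula for the number of
these recurrences vanishing at four given integers. Finally, we show
that for secant varieties of unbounded order, membership in the
tropical variety is NP-hard and encodes the representability of
matroids.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we attach a weighted complex, the \emph{secant plane
complex}, to each set $A=\{0=i_0<i_1<\dots<i_n=d\}$ of coprime
integers. Let $C\subset\pr^n$ be the monomial curve
$(1:t^{i_1}:\dots:t^{i_n})$, and let $\Sec^k(C)$ be the closure of the
union of the $k$-planes spanned by $k+1$ points of $C$. Cueto and
Lin~\cite{CL} computed the tropical variety $\cT\Sec^1(C)$ with its
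multiplicities, generalizing the degree formula of
Ranestad~\cite{Ran}. Our main result solves the same problem for
$\Sec^2(C)$, which is a proper subvariety exactly when $n\ge6$.

\begin{theorem}\label{thm:main}
For every monomial curve $C\subset\pr^n$ with $n\ge 6$, the tropical
variety $\cT\Sec^2(C)$, with its multiplicities, is the sum of the six
families of weighted cones in Definition~\ref{def:complex}.
\end{theorem}

The graph of \cite{CL} reappears inside this complex
(Remark~\ref{rk:CL}). The first family includes the minima of three
affine functions. Such minima form the tropical secant varieties of
Develin~\cite{Dev} and Draisma~\cite{Dra}, which give only part of
$\cT\Sec^k(C)$ and carry no multiplicities. To our knowledge, no
complete description was available for any $k\ge2$.

The next four families are indexed by residue classes. The last one has
no analogue for secant lines. It is indexed by the finitely many
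\emph{sporadic} ternary recurrences with at least four zeros in $A$.
Fr\"oberg and Shapiro~\cite{FS} studied recurrences with prescribed
zeros, and computed the degree of a determinantal scheme containing
them along with periodic and degenerate solutions. In
Section~\ref{sec:count} we count the sporadic solutions alone. As a
result, all weights are given by closed formulas whenever no sporadic
recurrence has five zeros in $A$. We do not classify the recurrences
with five or more zeros. For a given curve they are found by solving
polynomial equations in two unknowns.

The proof occupies Sections~\ref{sec:trop} and~\ref{sec:proof}. As in
geometric tropicalization \cite{HKT,ST,CL}, we read the tropical
variety from valuations on a parameter space. Here that space is a
fourfold, and we avoid resolving its boundary by listing only the
valuations that give generic points of maximal cones.

One would like a similar description for all $k$. In
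Section~\ref{sec:beyond} we prove that, unless $\mathrm{P=NP}$, there
is none that can be checked in time polynomial in $d$ and $k$.

\begin{theorem}\label{thm:hard}
Given a monomial curve $C$ with exponents written in unary, an integer
$k$ and a vector $w$ with entries in $\{0,1\}$, it is NP-hard to decide
whether $w\in\cT\Sec^k(C)$. Moreover, the representability over $\CC$
of any given matroid is equivalent to an explicit instance of this
problem in which $C$ is a rational normal curve.
\end{theorem}

The description of $\cT\Sec^k(C)$ for a fixed $k\ge3$ remains open.

\section{The secant plane complex}\label{sec:complex}

We regard vectors in $\RR^A$ as functions of $x\in A$, and let
$\Lambda=\ZZ\langle1,x\rangle$. We write $\equiv$ for equality modulo
affine functions. For $V\subset\ZZ^A$, consider the lattice generated
by $\Lambda$ and $V$. If it has rank six, $[V]$ denotes the closed cone
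generated by $\Lambda$ and $V$, weighted by the index of this lattice
in its saturation. This index is the gcd of the $6\times6$ minors of a
generating matrix. If the rank is smaller, we set $[V]=0$; it will
never be larger. In a sum of weighted cones, weights add up on
overlaps.

Let $F_P$ be the indicator function of a set $P$, and put
\[
D_a=F_{\{a\}},\qquad E_b(x)=\min(x,b),\qquad
G^P_{b,c}(x)=\begin{cases}\min(x,b)&\text{if }x\notin P,\\
\min(x,c)&\text{if }x\in P.\end{cases}
\]
A \emph{cell} is a point of $A$, an open interval $(l,l+1)$ with
$l\in\{0,\dots,d-1\}$, or the half-line $(-\infty,0)$. For bounded
cells we set $V_{\{l\}}=\{E_l,D_l\}$ and
$V_{(l,l+1)}=\{E_l,E_{l+1}\}$.

Let $\varphi$ be Euler's function. Let $\psi(r,e)$ be the number of
elements $(\zeta,\xi)\in(\CC^*)^2$ of order exactly $r$ such that
$1,\zeta^e,\xi^e$ are distinct. It is obtained by M\"obius inversion
from
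\begin{equation}\label{eq:psi}
\sum_{r\mid M}\psi(r,e)=\big(M-\gcd(M,e)\big)\big(M-2\gcd(M,e)\big).
\end{equation}

\begin{definition}
A \emph{sporadic sequence} is a sequence
$v_x=\kappa_1t_1^x+\kappa_2t_2^x+\kappa_3t_3^x$, with
$\kappa_j,t_j\in\CC^*$ and distinct $t_j$, such that some ratio
$t_i/t_j$ is not a root of unity. We identify $v_x$ with
$\kappa t^xv_x$ for $\kappa,t\in\CC^*$. Put
$Z(v)=\{x\in A:v_x=0\}$ and
$\rho_x=-\kappa_1t_1^x/(\kappa_3t_3^x)$. A \emph{block} of $v$ is a
maximal subset $H\subset Z(v)$, with $|H|\ge3$, on which
$x\mapsto\rho_x$ agrees with a M\"obius transformation.
\end{definition}

At a zero we have $1-\rho_x=-\kappa_2t_2^x/(\kappa_3t_3^x)$. Hence the
$\rho_x$ are distinct on $Z(v)$, and any three zeros lie in a unique
block. Reordering the summands does not change the blocks.

\begin{definition}\label{def:complex}
The \emph{secant plane complex} of $A$ is given by the sum of the
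following weighted cones. Here $P$ runs over the residue classes modulo
all integers $r\ge2$, and the indices of the vectors $D$ in a cone are
distinct elements of $A$. Indices playing symmetric roles are
unordered.
\begin{enumerate}
\item $[V_I\cup V_J]$, for bounded cells $I<J$.

\item $\frac12\varphi(r)[V]$, for $p\in P$ and cells $I,J$ as follows.
The cell $J$ is bounded, $J<p$, and $b<c$ for some
$(b,c)\in I\times J$. If $I$ is a point it lies outside $P$, and if $J$
is a point it lies in $P$. The set $V$ consists of $D_p$, of $D_l$ for
each point $\{l\}$ among $I,J$, and of all $G^P_{b,c}$ with integers
$b\le c$, $b\in\overline I$, $c\in\overline J$. We also include the
mirror images, obtained by applying this construction to $d-A$ and
substituting $d-x$ for $x$.

\item $\frac12\varphi(r)\big(c-a-2\gcd(b-a,c-b)\big)\,
[F_P,D_a,D_b,D_c]$, for $a<b<c$ in $P$.

\item $r\varphi(r)\varphi(r')\,[F_P,F_Q,D_a,D_b]$, for a class
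$Q\subset P$ modulo $rr'$ with $r'\ge2$, and $a,b\in Q$.

\item For each class $Q=P+e\neq P$ modulo $r$, the following cones with
$a,b\in P$ and $c\in Q$, each with coefficient $\frac16\psi(r,e)$:
\begin{gather*}
[F_P+F_Q,\,2F_P+F_Q,\,D_a,D_c],\qquad [2F_P+F_Q,\,D_a,D_b,D_c],\\
[2F_P+F_Q,\,2F_P,\,D_a,D_b].
\end{gather*}

\item For each sporadic sequence $v$ such that $Z=Z(v)$ has at least
four elements, and each block $H$ of $v$, the following cones with
$a,b,c\in H$:
\[
\begin{cases}
[F_Z,D_a,D_b,D_c]&\text{if }|H|=3,\\
[F_Z,\,F_Z+F_H,\,D_a,D_b]\ \text{ and }\ [F_Z+F_H,\,D_a,D_b,D_c]
&\text{if }|H|\ge4.
\end{cases}
\]
\end{enumerate}
\end{definition}

The sum is finite: moduli larger than $d$ give zero, and only finitely
many sporadic sequences occur (Remark~\ref{rk:finite}). Modulo affine
functions, each nonzero term is the cone over a three-dimensional
polytope. As in \cite{CL}, these polytopes may overlap or cross.

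\begin{remark}\label{rk:CL}
In this notation, with rank four in place of six, the theorem of Cueto
and Lin reads
\[
\cT\Sec^1(C)=\sum_I[V_I]+\sum_{P}\sum_{p\in P}\tfrac12\varphi(r)[F_P,D_p].
\]
Adjoin $d+1$ and $d+2$ to $A$. Take the cones of type (1) with
$J=(d,d+1)$, and the mirrored cones of type (2) in which both cells
correspond to $(d,d+1)$. Forgetting the two new coordinates gives
exactly the sum above, with its weights.
\end{remark}

\begin{example}
For the rational normal curve in $\pr^6$, the variety $\Sec^2(C)$ is
defined by the Hankel determinant $\det(u_{i+j})_{0\le i,j\le3}$. The
cones of type (5) for the classes $0$ and $1$ modulo $5$ add up to
$2[D_0,D_1,D_5,D_6]$, since $\psi(5,1)=12$. The corresponding initial
form is $u_3^4-3u_2u_3^2u_4+u_2^2u_4^2$, whose Newton segment has
lattice length two. By Theorem~\ref{thm:count} there are two sporadic
sequences, with zeros $\{0,1,4,6\}$ and $\{0,2,5,6\}$. The first gives
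the initial form $u_3^4+2u_2^2u_3u_5$. It is Berstel's sequence
\[
v_0=v_1=0,\quad v_2=1,\quad v_{x+3}=2v_{x+2}-4v_{x+1}+4v_x,
\]
which also vanishes at $13$ and $52$ (see \cite{Beu}). Thus the ray
$F_{\{0,1,4,6,13,52\}}$ appears for every rational normal curve of
degree at least $52$.
\end{example}

\section{Tropical multiplicities from valuations}\label{sec:trop}

We follow \cite{MS} for tropical varieties and their multiplicities,
with the min convention. Let $X\subset(\CC^*)^A$ be the torus part of
the affine cone over $\Sec^2(C)$, so that $\cT\Sec^2(C)=\cT X$. It is
parameterized by
\[
u_x=\kappa_1t_1^x+\kappa_2t_2^x+\kappa_3t_3^x\ \in\
K=\CC(\kappa_1,\kappa_2,\kappa_3,t_1,t_2,t_3).
\]
For a nondegenerate irreducible curve in $\pr^n$ with $n>2k+1$, the
variety $\Sec^k$ has dimension $2k+1$, and its general point lies in
the span of a unique set of $k+1$ points of the curve \cite{CC}.
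Therefore $\dim X=6$ and $[K:\CC(X)]=6$.

The \emph{rank} of a collection of real numbers is the dimension of
its $\QQ$-span, and \emph{independent} means linearly independent over
$\QQ$. Points of rank six are dense in every six-dimensional rational
cone, and avoid all rational cones of smaller dimension. So it suffices
to prove Theorem~\ref{thm:main} at such points. All valuations $\nu$
are real and trivial on $\CC$, and $\Gamma_\nu$ is the value group. The
next lemma is a valuation-theoretic form of the push-forward formula of
Sturmfels and Tevelev~\cite{ST}.

\begin{lemma}\label{lm:mult}
Let $w\in\RR^A$ have rank six, and let $\Gamma_w$ be the group
generated by its entries. Put $\mult(w)=0$ if $w\notin\cT X$. Then
\[
6\mult(w)=\sum_\nu[\Gamma_\nu:\Gamma_w],
\]
summed over the valuations of $K$ with $\nu(u_x)=w_x$ for all $x\in A$.
\end{lemma}

\begin{proof}
Choose monomial coordinates $y_1,\dots,y_6,z_1,\dots,z_{n-5}$ on the
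torus so that the $w$-weights of the $y_i$ form a basis of $\Gamma_w$
and the $z_i$ have weight zero. If the $y_i$ are algebraically
dependent on $X$, both sides vanish. Otherwise, give $\CC(y)$ the
monomial valuation with these weights and extend it to an algebraic
closure $\Omega$. The ideal of $X$ defines the finite reduced scheme
$\operatorname{Spec}\CC(X)$ in the $z$-torus over $\CC(y)$.

Every $w$-initial form is a monomial in $y$ times a Laurent polynomial
in $z$. Hence the $w$-initial ideal of $X$ is generated by the initial
ideal at $0$ of this finite scheme. By \cite[\S3.4]{MS}, $\mult(w)$ is
the number of its $\Omega$-points at which all $z_i$ have value zero.
These points are embeddings $\CC(X)\to\Omega$ over $\CC(y)$, and each
extends to $K$ in six ways. The residue field is $\CC$, so by
Ostrowski's theorem the number of embeddings of $K$ inducing $\nu$ is
the ramification index $[\Gamma_\nu:\Gamma_w]$.
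\end{proof}

Call $\nu$ \emph{full} if $\nu(u)=(\nu(u_x))_{x\in A}$ has rank six. By
Abhyankar's inequality its residue field is $\CC$; we denote residues
by bars. We will constantly use the following consequence of the
definition.
\begin{itemize}
\item[(F)] If $\nu$ is full and $\nu(u)\equiv h$, then $h$ has rank at
least four. In particular, any four numbers whose $\QQ$-span contains
the entries of $h$ are independent.
\end{itemize}

Let $K_0\subset K$ be generated by the ratios $\kappa_i/\kappa_j$ and
$t_i/t_j$; it has transcendence degree four. Choose $j$ and write
$u_x=\pm\kappa_jt_j^xf_x$, with $f_x\in K_0$. If $\nu$ is full, then
$\nu(\kappa_j)$ and $\nu(t_j)$ are independent over the value group of
$K_0$. Thus $\nu$ is determined by these two numbers and its
restriction to $K_0$, and any two numbers independent over that group
give an extension to $K$.

A valuation of $K_0$ is determined by the values $\xi_1,\dots,\xi_4$ of
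four \emph{coordinates}, provided these values are independent. By
coordinates we mean either generators of $K_0$, or formal coordinates
at a smooth closed point of a model of $K_0$ at which the valuation is
centered. In the second case the valuation extends by continuity to the
completed local ring. In both cases the value of a polynomial or power
series is the least weight of its monomials, and the value group is
generated by the $\xi_i$. Conversely, this rule defines a
\emph{monomial valuation} for any independent $\xi_i$, taken positive
in the formal case.

A \emph{chart} is a family of such valuations, in fixed coordinates,
where $\xi$ ranges over the rank four points of an open rational cone
$U\subset\RR^4$, and $\nu(f)=\Phi\xi$ for an integer matrix $\Phi$.

\begin{lemma}\label{lm:chart}
If $\Lambda+\Phi\ZZ^4$ has rank six, the valuations over a chart
contribute to the sum in Lemma~\ref{lm:mult} the cone
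$\RR\Lambda+\Phi(\overline U)$, weighted by the index of
$\Lambda+\Phi\ZZ^4$ in its saturation. Otherwise they contribute
nothing.
\end{lemma}

\begin{proof}
We have $w=M(\nu(\kappa_j),\nu(t_j),\xi)$ with $M=(1\mid x\mid\Phi)$.
If $w$ has rank six, then so has $M$, and the six parameters are
independent and determined by $w$. They form a basis of $\Gamma_\nu$,
so $[\Gamma_\nu:\Gamma_w]$ is the gcd of the maximal minors of $M$.
\end{proof}

\section{Combinatorics of ternary recurrences}\label{sec:proof}

We prove Theorem~\ref{thm:main} by distributing the full valuations
among disjoint charts. The coefficient of a cone is the number of
charts producing it, divided by six. Charts involving a vector $D_a$
with $a\notin A$ are harmless, since they contribute nothing. The cases
depend on the \emph{slopes} $\nu(t_j)$. We need one elementary bound.

\begin{lemma}\label{lm:three}
If $\alpha,\beta,\kappa,t\in\CC$ and $\beta t\ne0$, then
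$\alpha+\beta x+\kappa t^x$ has at most three integer zeros.
\end{lemma}

\begin{proof}
The real function $|\kappa|^2|t|^{2x}-|\alpha+\beta x|^2$ is either a
quadratic polynomial or has nowhere vanishing third derivative. Apply
Rolle's theorem.
\end{proof}

\subsection{Three slopes}
There are six orderings. Take $\nu(t_1)>\nu(t_2)>\nu(t_3)$ and divide
by the middle summand, so that $f_x=\lambda\omega^x+1+\gamma\tau^x$.
Write $\nu(\lambda\omega^x)=s(x-b)$ and $\nu(\gamma\tau^x)=s'(c-x)$,
with $s,s'>0$ and $b,c\in\RR$.

If $b\ge c$, then $\nu(f)$ is the minimum of these two affine
functions, except possibly where they cross. Subtracting one of them
leaves a vector of rank at most two, contradicting (F). So $b<c$, and
\[
\nu(f)\equiv sE_b+s'E_c+\nu(f_b)D_b+\nu(f_c)D_c .
\]
The last two terms appear only if $b\in A$ and $c\in A$ respectively,
and their coefficients are nonnegative. Take the generators
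$\omega,\tau,\lambda,\gamma$ of $K_0$, replacing $\lambda$ by $f_b$ if
$b\in A$, and $\gamma$ by $f_c$ if $c\in A$. By (F) their values are
independent, and $b,c$ lie in distinct bounded cells $I<J$. Conversely,
for a monomial valuation with such weights, solving the linear
equations for whichever of $\lambda\omega^b$ and $\gamma\tau^c$ were
replaced shows that they have residue $-1$. So the valuation has the
prescribed $b$ and $c$.

If $I=(l,l+1)$, then $sE_b=s(l+1-b)E_l+s(b-l)E_{l+1}$, and the two
coefficients form a basis of $\ZZ\nu(\lambda)+\ZZ\nu(\omega)$. The same
holds for $J$. We obtain the cones of type (1).

\subsection{Two slopes}
There are three choices for the index whose slope differs. Take it to
be $3$, and write $f_x=g_x+\gamma\tau^x$ with $g_x=1-\lambda\omega^x$,
$\nu(\omega)=0$ and $s=\nu(\tau)\ne0$. We assume $s>0$; the other sign
gives the mirror images.

The function $\nu(g_x)$ takes at most two values unless $\nu(\lambda)=0$,
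$\bar\omega$ has finite order $r$, and $\bar g$ vanishes on a class $P$
modulo $r$. In that case $g_x=1-e^{-m(x)}$ on $P$, where
\begin{equation}\label{eq:m}
m(x)=m_0+m_1x=-\log(\lambda/\bar\lambda)-x\log(\omega/\bar\omega).
\end{equation}
Hence $\nu(g_x)$ is zero off $P$ and equals a constant $\epsilon>0$ on
$P$, except for a larger value at no more than one point $p$. If $p$
exists, then $\epsilon=\nu(y)$ for $y=\omega/\bar\omega-1$.

Consider $h_x=\nu(f_x)-\nu(\gamma\tau^x)$. If $\nu(g_x)=\sigma$, then
$h_x$ is $0$ or $\sigma-\nu(\gamma)-sx$, unless the latter vanishes.
This happens for at most one $x$, and then $\sigma-\nu(\gamma)\in\ZZ s$.
So the entries of $h$ are spanned by $s$ and one number for each
$\sigma$. By (F), all three values $\sigma$ occur on $A$ and
$h_p\neq0$. Thus $r\ge2$, $p\in A$ and
$\nu(\gamma\tau^p)\ge\nu(g_p)>\epsilon$.

Define $b,c\in\RR$ by $\nu(\gamma)=-sb$ and $\epsilon=s(c-b)$. Then
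$b<c<p$, and
\[
\nu(f)\equiv sG^P_{b,c}+(\nu(f_p)-\epsilon)D_p+\nu(f_b)D_b
+(\nu(f_c)-\epsilon)D_c .
\]
The last two terms appear only if there is a \emph{tie}, that is, if
$b\in A\smallsetminus P$ and $c\in A\cap P$ respectively. All
coefficients are nonnegative. To choose coordinates we use the identity
\begin{equation}\label{eq:elim}
f_x=\omega^{x-p}f_p+(1-\omega^{x-p})
+\gamma\tau^x\big(1-(\tau/\omega)^{p-x}\big).
\end{equation}
With no tie, take the generators $\tau,y,f_p,\gamma$. With one tie,
replace $\gamma$ by $f_b$ or $f_c$. For a monomial valuation with
weights as above, \eqref{eq:elim} gives back $\nu(\gamma\tau^b)=0$ or
$\nu(\gamma\tau^c)=\epsilon$, and in each case
$\nu(g_p)=\nu(f_p-\gamma\tau^p)>\epsilon$.

With two ties, consider the affine space with coordinates $\tau$,
$Y=\gamma\tau^b$, $y'=y/\tau^{c-b}$ and $z=f_p/\tau^{c-b}$. On the
hyperplane $\tau=0$, identity \eqref{eq:elim} gives
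\[
f_b=1-\bar\omega^{b-p}+Y,\qquad f_c/\tau^{c-b}=z+(p-c)y'+Y .
\]
So $\tau,z,f_b,f_c/\tau^{c-b}$ have a unique common zero, they are
local coordinates there, and $Y,y'$ are units there. The valuations in
question are the monomial ones at this point.

In all cases the weights are independent by (F), and $b,c$ lie in cells
$I,J$ as in type (2). On the cone over $I\times J$, the vector
$sG^P_{b,c}$ is linear in $(s,sb,sc)$. The value group has as a basis
the coefficients of the $D$'s, the number $s$, and those of $sb,sc$
that do not belong to a tie. Hence $\Lambda+\Phi\ZZ^4$ is the lattice
in type (2). There are $\varphi(r)$ choices of $\bar\omega$, so the
coefficient is $3\varphi(r)/6$.

\subsection{One slope}
Dividing by $t_1^x$, we may assume that all slopes are zero. Then $u$
satisfies a recurrence with coefficients in the valuation ring, the
first and last being units. So $\nu(u_x)$ attains a minimum on $\ZZ$,
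which we call the \emph{level}. Divide by a term of that value and take
residues. We get a nonzero complex sequence, the \emph{reduction},
satisfying the recurrence with characteristic polynomial
$\prod_j(T-\bar t_j)$. Its zeros are the \emph{exceptional points},
where the value exceeds the level. The same applies on any residue
class, and shows:
\begin{itemize}
\item[(R)] If $\bar t_1^{\,r}=\bar t_2^{\,r}=\bar t_3^{\,r}$, then
$\nu(u_x)$ is constant on each class modulo $r$, except at no more than
two exceptional points of that class.
\end{itemize}
Indeed, the reduction on the class is a geometric sequence times a
polynomial of degree at most two.

By (F), the reduction on $\ZZ$ has at least four zeros. By
Lemma~\ref{lm:three}, it is therefore a sum of two or three geometric
sequences with distinct ratios.

\subsection{The reduction has two terms}
Its zeros form a class $P$ modulo some $r\ge2$. By (R) and (F), the
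$\bar t_j^{\,r}$ are not all equal, so the three $\bar t_j$ are
distinct. Inverting a Vandermonde matrix shows that two of the
$\kappa_j$ have value equal to the level, and the third has larger
value. After one of three choices of index,
\[
f_x=1-\lambda\omega^x+\gamma\tau^x,\qquad \nu(\gamma)>0,\qquad
\bar\tau^r\ne1 .
\]
Here $\bar\omega$ is one of the $\varphi(r)$ primitive $r$-th roots of
unity, and $\bar\lambda$ is determined by $\bar\omega$ and $P$.

With $m$ as in \eqref{eq:m}, we have $f_x=m(x)+\gamma\tau^x+O(m(x)^2)$
on $P$. Let $\epsilon$ be the least value of $m_0,m_1,\gamma$, and let
$(\alpha:\beta:\kappa)$ be the residue of $(m_0:m_1:\gamma)$. Then
$\nu(f_x)=\epsilon$ on $P$, except at the zeros of
$\alpha+\beta x+\kappa\bar\tau^x$. By (F) there are at least three such
zeros in $P$. So we may take $\kappa=1$, and $\epsilon=\nu(\gamma)$.

\smallskip
\emph{Suppose $\beta\ne0$.} By Lemma~\ref{lm:three} there are exactly
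three zeros $a<b<c$. Put $g=\gcd(b-a,c-b)$. Then $\bar\tau^g\ne1$, and
$\bar\tau$ is a root of
\[
B(T)=(c-b)T^a-(c-a)T^b+(b-a)T^c .
\]
Conversely, each such root determines $\alpha$ and $\beta\neq0$, and
satisfies $\bar\tau^r\ne1$ because $r\mid g$. A nonzero $T$ is a
multiple root of $B$ exactly when the vector of the three terms is
orthogonal to $(1,1,1)$ and $(a,b,c)$, that is, when $T^g=1$. A
trinomial has no nonzero triple root. So there are $c-a-2g$ choices of
$\bar\tau$, all simple roots.

Blow up the curve $m_0=m_1=\gamma=0$. On the exceptional divisor,
$f_x/\gamma=\alpha+\beta x+\tau^x$, and the Jacobian of these three
functions in $(\alpha,\beta,\tau)$ is $\pm B'(\bar\tau)\ne0$. Hence
$\gamma,f_a/\gamma,f_b/\gamma,f_c/\gamma$ are local coordinates at the
center of $\nu$. Arbitrary positive weights give the cone
$[F_P,D_a,D_b,D_c]$. We obtain type (3).

\smallskip
\emph{Suppose $\beta=0$.} Then $\bar\tau^r$ has finite order $r'\ge2$,
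and the zeros in $P$ form a class $Q$ modulo $rr'$. By (R) and (F), the
class $Q$ has exactly two exceptional points $a,b$. Put
$y=\log(\tau/\bar\tau)$ and $\gamma'=\gamma\bar\tau^a$. On $Q$ we have
$f_x=e^{-m(x)}(e^{L_x}-1)$, where $L_x=m(x)+\log(1+\gamma'e^{xy})$. The
series $\gamma',y,L_a,L_b$ are formal coordinates at
$(\bar\lambda,\bar\omega,0,\bar\tau)$, and
\[
L_x=\frac{(b-x)L_a+(x-a)L_b}{b-a}
+(x-a)(x-b)\,\gamma'y^2\big(\tfrac12+\text{higher terms}\big).
\]
So $a$ and $b$ are exceptional in $Q$ exactly when
$\nu(L_a),\nu(L_b)>\nu(\gamma'y^2)$, and then the level of $Q$ is
$\nu(\gamma')+2\nu(y)$. Conversely, these inequalities force
$m(x)/\gamma'$ to have residue $-1$, so they put us in the present
case. The cone is $[F_P,2F_Q,D_a,D_b]=2[F_P,F_Q,D_a,D_b]$. There are
$r\varphi(r')$ choices of $\bar\tau$, and we obtain type (4).

\subsection{The reduction has three terms}
Write $f_x=\lambda\omega^x+\gamma\tau^x-1$. Now $\nu$ is centered at a
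point $(\bar\lambda,\bar\omega,\bar\gamma,\bar\tau)$ of $(\CC^*)^4$,
with $1,\bar\omega,\bar\tau$ distinct. Define affine functions
$m(x)=m_0+m_1x$ and $\delta(x)=\delta_0+\delta_1x$ by
\[
\gamma\tau^x=\bar\gamma\bar\tau^xe^{m(x)},\qquad
\lambda\omega^x=\bar\lambda\bar\omega^xe^{m(x)+\delta(x)} .
\]
Their four coefficients are formal coordinates. Put
$\rho_x=\bar\lambda\bar\omega^x$. At a zero $x$ of the reduction we
have $\rho_x\ne0,1$ and $f_x=e^{L_x}-1$, where now
\begin{equation}\label{eq:L}
\begin{aligned}
L_x&=m(x)+\log\big(1-\rho_x+\rho_xe^{\delta(x)}\big)\\
&=m(x)+\rho_x\delta(x)+\tfrac12\rho_x(1-\rho_x)\delta(x)^2+O(\delta(x)^3).
\end{aligned}
\end{equation}
So $\nu(f_x)=\nu(L_x)$ at these zeros, and $\nu(f_x)=0$ elsewhere.

\smallskip
\emph{The periodic case.} Suppose $(\bar\omega,\bar\tau)$ has finite
order $r$. At a zero, $\rho_x$ lies on the circles
$|\rho|=|\bar\lambda|$ and $|1-\rho|=|\bar\gamma|$, and it determines
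$x$ modulo $r$. This gives the known fact (cf.\ \cite{ESV}) that the
zeros form at most two classes modulo $r$. By (R) and (F) there are
exactly two, $P$ and $Q=P+e$. Vanishing on both is a linear system for
$\bar\lambda,\bar\gamma$. It has a solution in $(\CC^*)^2$, necessarily
unique, exactly when $1,\bar\omega^e,\bar\tau^e$ are distinct. So there
are $\psi(r,e)$ centers for each pair $\{P,Q\}$.

On $P$, the number $\rho_x=\rho_P$ is constant, and \eqref{eq:L} takes
the form
\[
L_x=\alpha_P+\beta_Px
+x^2\delta_1^2\big(\tfrac12\rho_P(1-\rho_P)+\text{higher terms}\big).
\]
Here $\alpha_P,\beta_P$ have linear parts $m_0+\rho_P\delta_0$ and
$m_1+\rho_P\delta_1$. The same holds on $Q$. Since $\rho_P\ne\rho_Q$,
the series $\alpha_P,\beta_P,\alpha_Q,\beta_Q$ are formal coordinates,
and $\beta_P-\beta_Q$ is $\delta_1$ times a unit. The level of $P$ is
\[
\epsilon_P=\min\big(\nu(\alpha_P),\nu(\beta_P),2\nu(\delta_1)\big),
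\]
and its exceptional points are the roots in $P$ of the polynomial in
$x$ formed by the terms of that value.

Name the classes so that $\nu(\beta_Q)\le\nu(\beta_P)$. Then
$2\nu(\delta_1)>\nu(\beta_Q)$, so $Q$ has at most one exceptional
point, and if it has one then $\epsilon_Q=\nu(\beta_Q)$. By (F) the two
classes have at least two exceptional points in total. This leaves
three possibilities.

\begin{itemize}
\item The exceptional points are $a\in P$ and $c\in Q$. Then
$\epsilon_P=\min(\nu(\beta_P),2\nu(\delta_1))$, and this is independent
of $\epsilon_Q$ by (F). Hence
$\nu(\delta_1)=\nu(\beta_Q)<\nu(\beta_P)<2\nu(\beta_Q)$. The
coordinates are $\beta_P,\beta_Q,L_a,L_c$, with the further conditions
$\nu(L_a)>\nu(\beta_P)$ and $\nu(L_c)>\nu(\beta_Q)$.

\item They are $a,b\in P$ and $c\in Q$. Then
$\epsilon_P=2\nu(\delta_1)\le\nu(\beta_P)$, so
$\epsilon_Q=\nu(\beta_Q)=\nu(\delta_1)$. The coordinates are
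$\delta_1,L_a,L_b,L_c$, with $\nu(L_a),\nu(L_b)>2\nu(\delta_1)$ and
$\nu(L_c)>\nu(\delta_1)$.

\item They are $a,b\in P$. Again $\epsilon_P=2\nu(\delta_1)$ and
$\nu(\beta_Q)=\nu(\delta_1)$, and now (F) gives
$\epsilon_Q=\nu(\alpha_Q)<\nu(\delta_1)$. The coordinates are
$\alpha_Q,\delta_1,L_a,L_b$, with $\nu(L_a),\nu(L_b)>2\nu(\delta_1)$.
\end{itemize}
Conversely, the listed inequalities imply the stated levels and
exceptional points. In the last two cases this is because
$\nu(L_a),\nu(L_b)>2\nu(\delta_1)$ forces
$\nu(\alpha_P),\nu(\beta_P)\ge2\nu(\delta_1)$. We always have
$\nu(\beta_Q)<\nu(\beta_P)$, so $\nu$ determines the order of $P$ and
$Q$. The three charts give the three cones of type (5).

\smallskip
\emph{The sporadic case.} Otherwise the reduction is a sporadic
sequence $v$, and $Z=Z(v)$ has at least four elements. The six
orderings of its summands give distinct centers. Indeed, a nontrivial
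permutation can multiply all $t_j$ by the same factor only if their
ratios are cube roots of unity.

Let $\epsilon$ be the least value of $m_0,m_1,\delta_0,\delta_1$.
Dividing by one of that value and taking residues, we get complex
affine functions $(m^*,\delta^*)\ne(0,0)$. By \eqref{eq:L},
$\nu(L_x)=\epsilon$ on $Z$ outside
\[
H=\{x\in Z: m^*(x)+\rho_x\delta^*(x)=0\}.
\]
By (F), $|H|\ge3$. If $m^*$ and $\delta^*$ were linearly dependent,
this equation would have at most two solutions, as the $\rho_x$ are
distinct. So $-m^*/\delta^*$ is a M\"obius transformation, $\delta^*$
does not vanish on $H$, and $H$ is a block. The same argument shows
that the linear parts of any three $L_x$, $x\in H$, have as common
kernel the line through $(m^*,\delta^*)$. Let $z$ be a linear form in
the coordinates that equals $1$ at $(m^*,\delta^*)$, so
$\nu(z)=\epsilon$.

If $H=\{a,b,c\}$, the chart has coordinates $z,L_a,L_b,L_c$, the last
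three having larger value than $z$. Its cone is $[F_Z,D_a,D_b,D_c]$.

Suppose $|H|\ge4$. Write $\delta^*m-m^*\delta=q_0+q_1x+q_2x^2$. The
linear forms $q_i$ cut out the line through $(m^*,\delta^*)$. So
$z,q_0,q_1,q_2$ are coordinates and $\nu(q_i)>\epsilon$. For $x\in H$,
\eqref{eq:L} gives
\begin{gather*}
\delta^*(x)L_x=\Pi(x)+O(z^3,zq_i,q_iq_j),\\
\Pi=q_0+q_1x+q_2x^2-\tfrac12z^2\,m^*\delta^*(m^*+\delta^*).
\end{gather*}
On $H$ we have
$(-m^*:m^*+\delta^*:\delta^*)=
(\bar\lambda\bar\omega^x:\bar\gamma\bar\tau^x:1)$. If one of these three
affine functions were constant, a nonconstant one would agree with a
geometric sequence at four integers, contradicting
Lemma~\ref{lm:three}. So the coefficient of $x^3$ in $\Pi$ is a nonzero
multiple of $z^2$.

The least value of the coefficients of $\Pi$ is therefore
$\eta=\min(\nu(q_0),\nu(q_1),\nu(q_2),2\epsilon)$, and the error terms
have larger value. Thus $\nu(L_x)=\eta$ on $H$, except at the roots of
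the reduction of $\Pi$, where the value is larger. There are two
possibilities.
\begin{itemize}
\item If $\eta<2\epsilon$, the reduction has degree at most two. By (F)
it has two roots $a,b\in H$, so $\eta=\nu(q_2)$. The coordinates are
$z,q_2,L_a,L_b$, with $\nu(z)<\nu(q_2)<2\nu(z)$ and
$\nu(L_a),\nu(L_b)>\nu(q_2)$. The cone is $[F_Z,F_Z+F_H,D_a,D_b]$.

\item If $\eta=2\epsilon$, then by (F) there are three roots
$a,b,c\in H$. The coordinates are $z,L_a,L_b,L_c$, the last three having
value larger than $2\nu(z)$. The cone is $[F_Z+F_H,D_a,D_b,D_c]$.
\end{itemize}
Conversely, either set of inequalities gives $\nu(q_i)>\nu(z)$ for all
$i$ and makes the named points roots of the reduction of $\Pi$. Its
degree then forces $\eta=\nu(q_2)$ in the first case and
$\eta=2\nu(z)$ in the second. We obtain type (6).

All full valuations have now been listed, each once.
Lemmas~\ref{lm:mult} and~\ref{lm:chart} complete the proof of
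Theorem~\ref{thm:main}. \qed

\begin{remark}\label{rk:finite}
The proof did not assume that the sum is finite. Let $S$ be a set of
four integers, translated into $A=\{0,\dots,d\}$ with $d\ge6$. A
sporadic sequence vanishing on $S$ has no three consecutive zeros, so
$|A\smallsetminus Z|\ge2$ and it contributes a nonzero cone. There are
finitely many possible cones, and multiplicities are finite. Hence only
finitely many sporadic sequences vanish on $S$.
\end{remark}

\section{The weights of the sporadic cones}\label{sec:count}

For a set $S$ of four integers, let $N(S)$ be the number of sporadic
sequences vanishing on $S$. A sequence is counted twice if
$x\mapsto\rho_x$ is a M\"obius transformation on $S$. In this section
we compute $N(S)$ from the balancing condition.

Write $g_T$ for the gcd of the differences of a set $T$. For each of
the three splittings $\pi$ of $S$ into two pairs, let $g_\pi$ be the gcd
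of the differences of the two pairs.

\begin{theorem}\label{thm:count}
Let $S$ have consecutive gaps $e_1,e_2,e_3$. Put $g=g_S$ and
$\theta(M)=(M-g)(M-2g)$. Then
\begin{align*}
6N(S)={}&(e_1+e_2)(e_2+e_3)+e_1e_3-3e_1\gcd(e_2,e_3)-3e_3\gcd(e_1,e_2)\\
&-3e_2g+4g^2-2\sum_{T\subset S,\ |T|=3}\theta(g_T)-\sum_\pi\theta(g_\pi).
\end{align*}
\end{theorem}

\begin{proof}
Fix $a<b<c$. Translate them into the middle third of $A=\{0,\dots,d\}$,
with $d$ large, and let $w$ be a generic positive combination of
$D_a,D_b,D_c$. We claim that a nonzero cone of
Definition~\ref{def:complex} contains $w$ only if $D_a,D_b,D_c$ are
among its listed generators. Write $w+\ell=W+W'$, where $\ell$ is
affine, $W'$ is a nonnegative combination of the listed $D$'s, and $W$
lies in the closed cone of the other generators. Then $W=\ell$ outside
at most six points, and it suffices to show that $W=\ell$ at $a,b,c$.

In type (1) this follows from the concavity of $W$. In type (2), $W$ is
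concave on $A\smallsetminus P$ and on $A\cap P$. So $W=\ell$ at those
of $a,b,c$ outside $P$, and these must index listed $D$'s. At most one
such index lies outside $P$. Hence $P$ contains two of $a,b,c$, its
modulus is at most $c-a$, and concavity applies on $P$ too. In types
(3)--(6), the generators are nonnegative and their joint support
contains no three consecutive integers. So $\ell=0$ and $W$ is
supported in $\{a,b,c\}$. But the support of each generator other than
the $D$'s contains $Z$, or contains the part in $A$ of a class meeting
$A$ at least twice. Neither fits in $\{a,b,c\}$, so $W=0$. This proves
the claim.

The cones containing $w$ thus have the form $[v,D_a,D_b,D_c]$. By the
balancing condition, the sum of the vectors $v$, with their
coefficients, is affine on $A\smallsetminus\{a,b,c\}$. Let
$S=\{a,b,c,x\}$ and $g_0=g_{abc}$. Using $\sum_{r\mid M}\varphi(r)=M$
and \eqref{eq:psi}, six times the $x$-th entry of this sum is the total
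of the following terms:
\[
\begin{array}{ll}
\text{type (2):}&3(c-b-g_0)\min(x,a)
 +3\big(\min(x,b)-\min(x,a)\big)(g_{bcx}-g),\\[2pt]
\text{its mirror:}&-3(b-a-g_0)\max(x,c)
 +3\big(\max(x,c)-\max(x,b)\big)(g_{abx}-g),\\[2pt]
\text{type (3):}&3(c-a-2g_0)\,g,\\[2pt]
\text{type (5):}&2\sum_{T\ni x}\theta(g_T)+\sum_\pi\theta(g_\pi),\\[2pt]
\text{type (6):}&6N(S).
\end{array}
\]
We have dropped summands independent of $x$. As $d$ is arbitrary, the
total is affine on $\ZZ\smallsetminus\{a,b,c\}$.

Now replace $6N(S)$ by the claimed formula. Rewrite its three terms
with coefficient $-3$ as
\[
-3e_1\big(\gcd(e_2,e_3)-g\big)-3e_3\big(\gcd(e_1,e_2)-g\big)
-3(e_1+e_2+e_3)g,
\]
and use $4g^2-2\theta(g_0)=6g_0g-2g_0^2$. In each of the four ranges of
$x$ the total becomes
\[
(b-a)(c-x)+(c-b)(x-a)-2g_0^2+3(c-b-g_0)a-3(b-a-g_0)c,
\]
which is again affine. So the difference $\Delta(S)$ of the two sides
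of the theorem is affine in each element of $S$ when the other three
are fixed.

Both sides vanish on four consecutive integers, and an affine function
with two zeros vanishes. Hence $\Delta$ vanishes on all sets containing
three consecutive integers, then on all sets containing two, and then
on all sets.
\end{proof}

\begin{corollary}\label{cor:closed}
If no sporadic sequence has five zeros in $A$, then the cones of type
(6) add up to $\sum N(S)\,[D_x:x\in S]$, summed over the four-element
subsets $S\subset A$.
\end{corollary}

\begin{proof}
If $Z=S$, the cones of a sequence subdivide $[D_x:x\in S]$. They cover
it with coefficient two if $S$ is a block, and with coefficient one
otherwise.
\end{proof}

The hypothesis holds, for instance, if each exponent is sufficiently
large in terms of the previous ones. Indeed, a sporadic sequence cannot
vanish on an arithmetic progression, so it has finitely many zeros by
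the Skolem--Mahler--Lech theorem, and Remark~\ref{rk:finite} applies.

\section{Chow polytopes, higher secants and beyond}\label{sec:beyond}

The orthant-shooting algorithm of \cite[Theorem 2.2]{DFS} takes as
input the weighted cones of a tropical variety. Thus, as in \cite{CL},
Theorem~\ref{thm:main} determines the multidegree and Chow polytope of
$\Sec^2(C)$. For $n=6$ it gives the Newton polytope of the defining
equation.

We now turn to secant varieties of arbitrary order. A \emph{pattern} is
an array with entries in $\{0,*,?\}$, with a $*$ in each row and column.
A complex matrix \emph{realizes} it if it is zero at the entries $0$
and nonzero at the entries $*$. Encoding zero patterns by
$\{0,1\}$-valued tropical points is an idea from the theory of Kapranov
rank \cite{DSS,KR}. We show that a single linear recurrence can carry
any pattern.

\begin{theorem}\label{thm:univ}
Consider a pattern with $m$ rows and columns in total, and let $r\ge2$.
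One can construct, in time polynomial in $m$ and $r$, an integer
$k=O(rm^3)$, a monomial curve $C$ of degree $3k-1$ and a
$\{0,1\}$-vector $w$, such that $w\in\cT\Sec^{k-1}(C)$ if and only if
the pattern is realized by a matrix of rank at most $r$. If no entry is
$?$, then $C$ is the rational normal curve.
\end{theorem}

\begin{proof}
Label the rows and columns together by $0\le i<m$. The numbers
$b_i=i+2mi^2$ have distinct sums $b_i+b_j$ for $i\le j$. Put
\[
k=6r(b_{m-1}+1),\qquad n_i=k-(r-1)-2rb_i .
\]
The intervals $B_i=[n_i,n_i+r-1]$ are disjoint and lie in $(2k/3,k]$.
The intervals $B_i+B_j$, for $i\le j$, are disjoint and lie in
$(4k/3,2k]$.

For polynomials $p,p'$ in $z$ of degree less than $r$, let
$\langle p,p'\rangle$ be the coefficient of $z^{r-1}$ in $pp'$. This
pairing is nondegenerate, so the matrices of rank at most $r$ are those
of the form $(\langle p_i,p_j\rangle)$, with $i$ a row and $j$ a column.
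Given the $p_i$, set
\[
Y=\sum_{e=1}^ky_ez^e=\sum_iz^{n_i}p_i(z).
\]
Consider the recurrence $u_x=\sum_ey_eu_{x-e}$, with $u_0=1$ and
$u_x=0$ for $-k<x<0$. Then
\begin{equation}\label{eq:gen}
\sum_{x\ge0}u_xz^x=\frac1{1-Y}=1+Y+Y^2+O(z^{2k+1}).
\end{equation}
In particular $u_x=2\langle p_i,p_j\rangle$ at $x=n_i+n_j+r-1$, which
we call the \emph{position} of the entry $(i,j)$.

Let $A$ be $\{1-k,\dots,2k\}$ without the positions of the entries $?$,
and let $C$ be the corresponding curve. Put $w_x=0$ if $x=0$, or if $x$
lies in some $B_i$ or $B_i+B_j$ and is not the position of an entry
$0$. Put $w_x=1$ otherwise. The affine cone $X\subset\CC^A$ over
$\Sec^{k-1}(C)$ is the closure of the set of recurrent sequences of
order $k$, restricted to $A$.

Suppose the pattern is realized by $(\langle p_i,p_j\rangle)$. All
$p_i$ are nonzero. Apply a general element of $\mathrm{GL}_r$ to the
$p_i$ indexed by rows, and its inverse adjoint to those indexed by
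columns. Then all coefficients of the $p_i$, and of products of two of
the same kind, are nonzero. For a row $i$ and a column $j$, the orbit of
$(p_i,p_j)$ is dense in an irreducible quadric
$\langle p,p'\rangle=\text{const}$. A bilinear form vanishing there is a
multiple of the pairing, so all coefficients of $p_ip_j$ other than
that of $z^{r-1}$ are nonzero too. By \eqref{eq:gen}, $u_x=0$ exactly
when $w_x=1$. Since $y_k\ne0$, a general solution $u'$ of the same
recurrence has no zero in $A$. Then $u+\varepsilon u'$ is a point of $X$
over $\CC(\!(\varepsilon)\!)$ with valuation $w$.

Conversely, suppose $w\in\cT X$. By the fundamental theorem of tropical
geometry \cite[Theorem 3.2.3]{MS}, $w$ is the valuation of a Puiseux
series point of $X$. Its residue is a point $u\in X(\CC)$ with $u_x=0$
exactly when $w_x=1$, and we scale it so that $u_0=1$. On the open
subset of $X$ where $\det(u_{x-e})_{1\le x,e\le k}\ne0$, the equations
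$u_x=\sum_ey_eu_{x-e}$ for $1\le x\le k$ define regular functions $y_e$.
All coordinates agree there with the sequence generated by this
recurrence, because they do on a dense subset. Our point lies in this
open set, since its matrix is unitriangular. So $u$ is given by
$1/(1-Y)$ for a polynomial $Y$ of degree at most $k$ with $Y(0)=0$.

As $u_x=0$ for $0<x\le2k/3$, the polynomial $Y$ has order greater than
$2k/3$. Therefore $Y=\sum_{x=1}^ku_xz^x$, which has the form
$\sum_iz^{n_i}p_i$. By \eqref{eq:gen}, the matrix
$(\langle p_i,p_j\rangle)$ realizes the pattern.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given a graph, form the pattern with $*$ on the diagonal, $0$ at pairs
of distinct nonadjacent vertices, and $?$ elsewhere. Peeters~\cite{Pee}
proved that, over any field, it is NP-hard to decide whether this
pattern is realized in rank at most three. So the first claim follows
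from Theorem~\ref{thm:univ}.

For the second, we may take a loopless matroid of rank $r\ge2$. As in
\cite{DSS}, index rows by elements and columns by hyperplanes, with $0$
for an incidence and $*$ otherwise. A representation of the matroid
realizes this pattern in rank $r$. Conversely, the rows of a realization
of rank at most $r$ represent the matroid. Indeed, a basis gives an
invertible diagonal submatrix, while $r$ dependent elements lie in a
hyperplane, so their rows vanish in a nonzero column. The pattern has no
entry $?$, so $C$ is a rational normal curve.
\end{proof}

\end{document}
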